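# A short minimax proof of the Liu–Perera existence theorem for the Schrödinger–Poisson–Slater equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Perera proved that the zero-mass Schrödinger–Poisson–Slater equation has a nonzero solution when its nonlinearity is subscaled near zero and is asymptotically scaled and nonresonant at infinity. Their proof uses Morse theory and a nonlinear spectral theory built on the cohomological index. We give a short proof that uses neither. Apart from the basic properties of the energy space, it needs only the Borsuk–Ulam theorem and the standard minimax principle. It works under weaker hypotheses and gives a solution of negative energy.

## 1. The theorem

Consider the equation

$$
-\Delta u+\Big(\frac1{4\pi|x|}*u^2\Big)u=f(|x|,u)\qquad\text{in }\mathbb R^3. \tag{1}
$$

Write $|\cdot|_p$ for the norm of $L^p(\mathbb R^3)$, and put

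$$
A(u)=\int|\nabla u|^2,\qquad D(u)=\iint\frac{u^2(x)u^2(y)}{|x-y|}\,dx\,dy,\qquad I=\frac A2+\frac D{16\pi}.
$$

Let $E$ be the space of radial $u\in\mathcal D^{1,2}(\mathbb R^3)$ with $D(u)<\infty$, normed by $\|u\|^2=A(u)+D(u)^{1/2}$. A *solution* of (1) is a critical point in $E$ of

$$
\Phi(u)=I(u)-\int F(|x|,u),\qquad F(r,s)=\int_0^s f(r,\xi)\,d\xi .
$$

Such a point solves (1) in distributions, because a rotation-invariant distribution that vanishes on radial test functions is zero.

Let $\sigma$ be the set of $\lambda\in\mathbb R$ for which (1) with $f=\lambda|u|u$ has a nonzero solution. Admitting nonradial eigenfunctions would only make the hypothesis $\lambda\notin\sigma$ stronger, so our results also cover that reading.

Throughout, $q_\pm\in(18/7,3)$ and $a>0$ are fixed, and $\sum_q$ denotes the sum over $q=q_-,q_+$.

**Theorem A** (Liu–Perera [6, Theorem 1.1]). *Let $f=f(s)$ be continuous and let $\lambda\in\mathbb R\setminus\sigma$. Suppose that*

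$$
\big|f(s)-\lambda|s|s\big|\le a\sum_q|s|^{q-1},\qquad \lim_{s\to0}\frac{F(s)}{|s|^3}=+\infty,
$$

*and that $3F(s)>f(s)s\ge0$ for $s\neq0$. Then (1) has a nonzero solution.*

### Previous work

Ruiz [10] established the basic properties of $E$ and treated $f=|s|^{q-2}s$, $18/7<q<3$, by minimization. Mercuri and Perera [7] constructed eigenvalues $\lambda_k\in\sigma$ using the Fadell–Rabinowitz cohomological index [4], and proved a scaled saddle point theorem. For $\lambda\notin\sigma$ their theorem gives a solution, but that solution may be zero.

Liu and Perera obtain a nonzero solution by combining the theory of [7] with computations of the critical groups of $\Phi$ at zero and at infinity. I know of no other proof of Theorem A. Later developments of the scaled theory, such as [5, 9], also rest on the cohomological index. The separate results of [6] on odd nonlinearities are not considered here.

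### What is new

The main contribution is a proof of Theorem A without critical groups, the cohomological index, or a sequence of eigenvalues. At no extra cost, the proof gives the following stronger statement.

**Theorem B.** *Let $\lambda\in\mathbb R\setminus\sigma$ and $f(r,s)=\lambda|s|s+g(r,s)$, where $g$ is continuous on $[0,\infty)\times\mathbb R$. Put $G(r,s)=\int_0^s g(r,\xi)\,d\xi$, and suppose that*

- **(G1)** $|g(r,s)|\le a\sum_q|s|^{q-1}$;
- **(G2)** $G\ge0$;
- **(G3)** $G(r,s)/|s|^3\to+\infty$ *as $s\to0$, uniformly in $r$.*

*Then (1) has a solution $u$ with $\Phi(u)<0$. In particular, $u\ne0$.*

**Theorem B implies Theorem A.** Conditions (G1) and (G3) are immediate. For $s\ne0$ and $\rho>0$,

$$
\frac{d}{d\rho}\,\frac{G(\rho s)}{\rho^3}=\frac{\rho s f(\rho s)-3F(\rho s)}{\rho^4}<0 .
$$

By (G1), $\rho^{-3}G(\rho s)\to0$ as $\rho\to\infty$. Hence $G(s)>0$, which gives (G2). ∎

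Theorem B is strictly more general even for autonomous $f$. For example, it covers $G(s)=|s|^q(2+\sin\log|s|)$ with $18/7<q<3$. In that case $3F(s)-sf(s)$ changes sign in every neighbourhood of $0$.

### The idea

From now on we assume the hypotheses of Theorem B. Put

$$
Q(u)=I(u)-\frac\lambda3|u|_3^3,\qquad N=\{u\in E:Q(u)<0\},\qquad \Phi_\varepsilon=\Phi+\varepsilon I .
$$

Thus $\Phi(u)=Q(u)-\int G(|x|,u)$.

Take an odd map from a sphere of the largest possible dimension into $N$. By maximality, every disc spanning it must leave $N$. Outside $N$, the functional $\Phi_\varepsilon$ is bounded below for each $\varepsilon>0$. On the other hand, scaling produces a spanning disc of negative energy. Minimax over spanning discs therefore gives almost critical points of $\Phi_\varepsilon$ with energy below a fixed negative number. We then let $\varepsilon\to0$.

## 2. Standard tools

Let $B^k$ be the closed unit ball of $\mathbb R^k$ and $S^{k-1}$ its boundary. By convention $B^0=\{0\}$, $S^{-1}=\emptyset$ and $\sup\emptyset=-\infty$. We quote three facts.

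**(R) The energy space** (Ruiz [10, Theorem 1.2, Proposition 2.2 and its proof, and §4]). The space $E$ is a uniformly convex Banach space, $D^{1/4}$ is a norm on it, and $I\in C^1(E)$. The embedding $E\subset L^p(\mathbb R^3)$ is compact for $18/7<p<6$.

In particular, $A$ and $D$ are convex and continuous, hence weakly lower semicontinuous. As usual, (G1) and the embeddings give $\Phi\in C^1(E)$. By the definition of the norm, the set $\{I\le1\}$ is bounded.

**(BU) The Borsuk–Ulam theorem.** Every odd continuous map $S^m\to\mathbb R^m$ has a zero.

**(MM) The minimax principle** [11, Theorems 2.4 and 2.8]. Let $\Psi\in C^1(E)$ and $\gamma_0\in C(B^k,E)$, and put

$$
c=\inf\Big\{\max_{B^k}\Psi\circ\gamma:\ \gamma\in C(B^k,E),\ \gamma=\gamma_0\text{ on }S^{k-1}\Big\}.
$$

If $c>\sup_{S^{k-1}}\Psi\circ\gamma_0$, then there are $u_n\in E$ with $\Psi(u_n)\to c$ and $\Psi'(u_n)\to0$.

No compactness condition is required in (MM). For $k=0$ it is Ekeland's principle for a functional that is bounded below.

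**Scaling.** For $t>0$ define the linear map $(T_tu)(x)=t^2u(tx)$. A change of variables gives

$$
A(T_tu)=t^3A(u),\qquad D(T_tu)=t^3D(u),\qquad |T_tu|_p^p=t^{2p-3}|u|_p^p. \tag{2}
$$

Hence $I\circ T_t=t^3I$ and $Q\circ T_t=t^3Q$. So $N$ is invariant under scaling. It is also symmetric and does not contain $0$. Moreover,

$$
I'(T_tu)T_tw=t^3I'(u)w,\qquad\text{and}\qquad \|T_tw\|\le t^{3/2}\|w\|\ \text{ for }t\ge1. \tag{3}
$$

The map $(t,u)\mapsto T_tu$ is continuous on $(0,\infty)\times E$. Indeed, if $(t_n,u_n)\to(t,u)$, then $T_{t_n}u_n\to T_tu$ in $L^3$, and the $E$-norms converge by (2). The convergence is therefore weak in $E$, and hence strong by uniform convexity.

## 3. Proof of Theorem B

### Step 1. Compactness

This is the only step that uses $\lambda\notin\sigma$.

**Lemma 1.** *If $0\le\varepsilon_n\to0$ and $\Phi_{\varepsilon_n}'(u_n)\to0$, then $(u_n)$ has a convergent subsequence.*

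*Proof.* Put $t_n=\max\{1,I(u_n)^{1/3}\}$ and write $u_n=T_{t_n}v_n$. Then $I(v_n)\le1$. Passing to a subsequence, we have $v_n\rightharpoonup v$ in $E$, and $v_n\to v$ in $L^3$ and in $L^{q_\pm}$.

Apply $\Phi_{\varepsilon_n}'(u_n)$ to $t_n^{-3}T_{t_n}w$. By (2), (3), (G1) and Hölder's inequality,

$$
\Big|(1+\varepsilon_n)I'(v_n)w-\lambda\int|v_n|v_nw\Big|
\le\|\Phi_{\varepsilon_n}'(u_n)\|\,\|w\|+a\sum_q t_n^{2q-6}|v_n|_q^{q-1}|w|_q \tag{4}
$$

for every $w\in E$.

Since $t_n^{2q-6}\le1$, the choice $w=v_n-v$ gives $I'(v_n)(v_n-v)\to0$. By convexity,

$$
I(v_n)\le I(v)+I'(v_n)(v_n-v)=I(v)+o(1).
$$

Both $A$ and $D$ are weakly lower semicontinuous, so this forces $A(v_n)\to A(v)$ and $D(v_n)\to D(v)$. Thus $\|v_n\|\to\|v\|$, and $v_n\to v$ in $E$ by uniform convexity.

Suppose that $t_n\to\infty$ along a subsequence. Then $I(v)=1$, and passing to the limit in (4) gives $I'(v)w=\lambda\int|v|vw$ for all $w\in E$. This contradicts $\lambda\notin\sigma$. Hence $(t_n)$ is bounded. Along a subsequence $t_n\to t\ge1$, and then $u_n\to T_tv$. ∎

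### Step 2. An odd sphere of maximal dimension

**Lemma 2.** *There is an integer $k\ge0$ such that:*

1. *there is an odd continuous map $\varphi:S^{k-1}\to N$ (the empty map if $k=0$);*
2. *every continuous $\gamma:B^k\to E$ that is odd on $S^{k-1}$ takes a value outside $N$.*

*Proof.* Suppose that there are odd continuous maps $\varphi_m:S^m\to N$ for all $m$. After composing with the odd continuous map $u\mapsto T_{I(u)^{-1/3}}u$, we may assume that $I\circ\varphi_m=1$.

Let $(\psi_j)$ be a dense sequence in $L^{3/2}(\mathbb R^3)$. By (BU) there is $v_m\in\varphi_m(S^m)$ with $\int v_m\psi_j=0$ for $j=1,\dots,m$. By (R), a subsequence of $(v_m)$ converges in $L^3$. Its limit annihilates every $\psi_j$, so it is $0$. This contradicts $1=I(v_m)<\frac\lambda3|v_m|_3^3$.

Hence there is a least $k\ge0$ for which no odd continuous map $S^k\to N$ exists. Property 1 holds by minimality. If a map $\gamma$ as in property 2 took all its values in $N$, then

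$$
S^k\ni(z,s)\longmapsto
\begin{cases}\gamma(z),&s\ge0,\\ -\gamma(-z),&s\le0,\end{cases}
\qquad(z\in\mathbb R^k,\ s\in\mathbb R)
$$

would be an odd continuous map $S^k\to N$, a contradiction. ∎

Fix this $k$ and this $\varphi$.

### Step 3. A spanning surface of negative energy

**Lemma 3.** *There are $\delta>0$ and a continuous map $h:\mathbb R^k\to E$, odd on $\{|z|\ge1\}$, such that*

$$
\Phi_\varepsilon(h(z))\le-\delta\max\{1,|z|^3\}\qquad\text{for all }z\in\mathbb R^k\text{ and }0\le\varepsilon\le\delta. \tag{5}
$$

*Proof.* Since $E$ is infinite-dimensional, there is a unit vector $e$ outside the compact set $\{-\varphi(\theta)/\|\varphi(\theta)\|:\theta\in S^{k-1}\}$. Define

$$
h_0(0)=e,\qquad h_0(\rho\theta)=\rho\,\varphi(\theta)+(1-\rho)e\quad(0<\rho\le1,\ \theta\in S^{k-1}).
$$

This is a continuous extension of $\varphi$ to $B^k$. By the choice of $e$, the compact set $K=h_0(B^k)$ does not contain $0$. So we can fix $M>0$ with

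$$
Q(u)-M|u|_3^3\le-1\qquad\text{for all }u\in K.
$$

By (G3) there is $s_0>0$ such that $G(r,s)\ge M|s|^3$ for $|s|\le s_0$. Together with (G2), this gives

$$
G(r,s)\ge M|s|^3-\frac M{s_0}|s|^4\qquad\text{for all }r,s .
$$

Therefore, by (2), for a sufficiently small $\tau>0$ we have

$$
\tau^{-3}\Phi(T_\tau u)\le Q(u)-M|u|_3^3+\frac M{s_0}\tau^2|u|_4^4<0\qquad\text{for all }u\in K.
$$

Put $h=T_\tau\circ h_0$ on $B^k$. Then $\Phi<0$ on $h(B^k)$. On $S^{k-1}$, the map $h$ is odd and takes values in $N$. By compactness there is $\delta>0$ such that

$$
\Phi+\delta I\le-\delta\ \text{ on }h(B^k),\qquad Q+\delta I\le-\delta\ \text{ on }h(S^{k-1}).
$$

Since $I\ge0$, the first inequality gives (5) for $|z|\le1$.

Extend $h$ to $\mathbb R^k$ by setting $h(t\theta)=T_th(\theta)$ for $t\ge1$ and $\theta\in S^{k-1}$. The extension is continuous, and it is odd on $\{|z|\ge1\}$. By (G2) we have $\Phi\le Q$, so

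$$
\Phi_\varepsilon(h(t\theta))\le t^3(Q+\delta I)(h(\theta))\le-\delta t^3 .
$$

This gives (5) for $|z|\ge1$. ∎

### Step 4. Minimax

Fix $0<\varepsilon\le\delta$. We first check that $\Phi_\varepsilon$ is bounded below outside $N$.

Let $u\notin N$ be nonzero, and write $u=T_tv$ with $t>0$ and $I(v)=1$. Since $Q(u)\ge0$, conditions (G1) and (2) give

$$
\Phi_\varepsilon(u)\ge\varepsilon I(u)-a\sum_q|u|_q^q\ge\varepsilon t^3-C\sum_qt^{2q-3}.
$$

By (R), the constant $C$ is independent of $u$. Because $0<2q-3<3$ and $\Phi_\varepsilon(0)=0$, there is $m_\varepsilon>0$ with

$$
\Phi_\varepsilon\ge-m_\varepsilon\qquad\text{on }E\setminus N. \tag{6}
$$

Choose $R\ge1$ with $\delta R^3>m_\varepsilon$. Let $c_\varepsilon$ be the minimax value in (MM) for $\Psi=\Phi_\varepsilon$ and $\gamma_0(z)=h(Rz)$. Every competing map $\gamma$ is odd on $S^{k-1}$, so by Lemma 2 it takes a value outside $N$. Hence (5) and (6) give

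$$
\sup_{S^{k-1}}\Phi_\varepsilon\circ\gamma_0\ \le\ -\delta R^3\ <\ -m_\varepsilon\ \le\ c_\varepsilon\ \le\ \max_{B^k}\Phi_\varepsilon\circ\gamma_0\ \le\ -\delta .
$$

By (MM) there is $u_\varepsilon\in E$ with

$$
\|\Phi_\varepsilon'(u_\varepsilon)\|\le\varepsilon,\qquad \Phi(u_\varepsilon)\le\Phi_\varepsilon(u_\varepsilon)\le-\delta/2 .
$$

The number $\delta$ does not depend on $\varepsilon$. By Lemma 1, $u_\varepsilon$ converges in $E$ to some $u$ along a sequence $\varepsilon\to0$. Since $\Phi$ and $I$ are of class $C^1$, we obtain

$$
\Phi'(u)=0,\qquad \Phi(u)\le-\delta/2<0 .
$$

This proves Theorem B, and with it Theorem A. ∎

## 4. Comparison and credit

Both proofs use the facts in (R), and both need a compactness argument. That argument is quoted from [7] in [6], and is proved in full here as Lemma 1. The remaining ingredients compare as follows.

| The proof in [6] | The proof above |
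|---|---|
| The cohomological index, the eigenvalues $\lambda_k$ and the index identities of [7, Theorem 1.3], which use the Pohožaev identity and minimax theory on the manifold $\{I=1\}$ | Borsuk–Ulam and the choice of a least integer |
| A nonzero critical group at infinity, obtained from exact cohomology sequences [6, Theorem 2.2] | Gluing a disc to its reflection |
| Vanishing of all critical groups at zero, by a retraction built with the implicit function theorem [6, Lemma 3.1] | One explicit disc |
| The Morse-theoretic comparison of Bartsch and Li [1], and a separate argument for $\lambda<\lambda_1$ | One minimax argument for all $\lambda\notin\sigma$ |

Two observations account for the simplification.

First, the term $\varepsilon I$ makes the functional bounded below on the whole complement of $N$. Only the single set $N$ then matters, and there is no need to compare sublevel sets across a gap between eigenvalues.

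Second, the hypothesis $3F>sf$ implies $\Phi\le Q$. This keeps the whole spanning surface below level zero, so the sign of the energy distinguishes the solution from $0$.

Several of the individual devices are known. Linking by odd images of spheres and gluing hemispheres comes from the work of Drábek and Robinson [3] on the $p$-Laplacian. Bobkov and Tanaka [2, §3] use it to find negative-energy solutions of $(p,q)$-Laplace equations. Perturbing the leading part of a functional and passing to the limit is familiar from resonance problems; compare [8]. The rescaling in Lemma 1 follows the approach of Mercuri and Perera [7] to the Palais–Smale condition. The small-scale estimate in Lemma 3 is a variant of one that Liu and Perera use for odd nonlinearities [6, §4]. The scaling estimate behind (6) appears in Ruiz [10, §4].
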